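\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rm}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\tA}{\tilde{\mathcal A}}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ta}{\tilde a}
\newcommand{\tk}{\tilde k}
\newcommand{\te}{\tilde e}
\newcommand{\tH}{\tilde H}
\newcommand{\tF}{\tilde F}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A short proof of the stability of gauge classes]
{A Short Proof of the Stability of Gauge Classes in Stationary Inverse Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McDowall, Stefanov and Tamasan proved that the albedo operator determines the
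gauge class of an anisotropic medium with Lipschitz stability. We give a short,
self-contained proof, based on a single test function which vanishes almost
everywhere.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study the recovery of the optical parameters of a bounded, open, convex set
$\Omega\subset\Rm^n$, $n\geq2$, from radiation measured on its boundary. In
equilibrium, the density $u(x,\theta)$ of the particles with position $x$ and
direction $\theta$ solves
\begin{equation}\label{transport}
Tu:=-\theta\cdot\nabla u-au+\int_{S^{n-1}}k(x,\theta',\theta)u(x,\theta')\,d\theta'=0
\end{equation}
in $X:=\Omega\times S^{n-1}$. The attenuation $a(x,\theta)$ and the scattering
kernel $k$ are real valued, and the measure $d\theta$ has total mass one. With
$\nu$ the outer unit normal and $d\mu$ the surface measure, the sets
\[
\Gamma_\pm=\{(x,\theta)\in\partial\Omega\times S^{n-1}:\ \pm\theta\cdot\nu(x)>0\}
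\]
carry the measure $d\xi=|\theta\cdot\nu|\,d\mu\,d\theta$. The data is the albedo
operator $\A:u|_{\Gamma_-}\mapsto u|_{\Gamma_+}$, and $\|\A\|$ denotes its norm
from $L^1(\Gamma_-,d\xi)$ to $L^1(\Gamma_+,d\xi)$. As in \cite{ST09}, the forward
problem is called {\em well posed} when $T$, with the domain
\[
D(T)=\{u\in L^1(X):\ \theta\cdot\nabla u\in L^1(X),\ u|_{\Gamma_-}=0\},
\]
has a bounded inverse on $L^1(X)$. The usual subcritical conditions imply this,
but we do not assume them.

For $n\geq3$ and $a=a(x)$, Choulli and Stefanov \cite{CS99} recovered both
coefficients by splitting the kernel of $\A$ into ballistic, single scattering
and multiple scattering parts; see also \cite{Bo98}. Stability was proved by Wang
\cite{W99} for $k$ independent of $x$, and by Bal and Jollivet \cite{BJ08,BJ18}
for spatially varying $k$. The planar problem with small $k$ was solved by
Stefanov and Uhlmann \cite{SU03}. A survey can be found in \cite{B09}. When $a$
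depends on the direction, Stefanov and Tamasan \cite{ST09} showed that $\A$
determines exactly the gauge class of $(a,k)$. McDowall, Stefanov and Tamasan then
proved that this determination is stable, in \cite{MST10} for straight rays and in
\cite{MST11} for refractive media. Our purpose is to give a simpler proof of the
theorems of \cite{MST10}.

As in that work, we fix a ball $B_R\supset\overline\Omega$, extend the coefficients
by zero, and let the gauges act in $B_R$. Let $\tau_\pm(x,\theta)$ be the distance
from $x$ to $\partial B_R$ in the direction $\pm\theta$, and put
\[
\tau=\tau_-+\tau_+,\qquad c_R=\inf_{\overline\Omega\times S^{n-1}}\tau>0.
\]

\begin{definition}
A {\em gauge} is a positive function $\phi$ on $B_R\times S^{n-1}$ such that
$\phi$, $1/\phi$ and $\theta\cdot\nabla\phi$ are essentially bounded, and $\phi=1$
over $\partial B_R$. The class $\langle a,k\rangle$ consists of the pairs
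\begin{equation}\label{gauge}
a'=a-\theta\cdot\nabla\ln\phi,\qquad
k'(x,\theta',\theta)=\frac{\phi(x,\theta)}{\phi(x,\theta')}\,k(x,\theta',\theta),
\end{equation}
where $\phi$ is a gauge.
\end{definition}

Given a norm for each of the two coefficients, the distance $\Delta$ between two
classes is the infimum of $\max\{\|a'-\ta'\|,\|k'-\tk'\|\}$ over their
representatives. We write $\|\cdot\|_1$ and $\|\cdot\|_\infty$ for the Lebesgue
norms in all the variables, and
\[
\|k\|_{\infty,1}=\esssup_{(x,\theta')}\int_{S^{n-1}}|k(x,\theta',\theta)|\,d\theta .
\]
Let $U_{\Sigma,\rho}$ be the set of pairs on $\Omega$ with $\|a\|_\infty\leq\Sigma$
and $\|k\|_{\infty,1}\leq\rho$. Objects with a tilde belong to a second pair
$(\ta,\tk)$. Throughout, $\omega_{m}$ is the volume of the unit ball of $\Rm^m$, and
\[
M=e^{2R\Sigma},\qquad
N=\begin{cases}M^2&\text{if }\ta\geq0,\\ M^4&\text{otherwise.}\end{cases}
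\]

\begin{theorem}\label{main}
Let $n\geq3$, and let $(a,k),(\ta,\tk)\in U_{\Sigma,\rho}$ have well posed forward
problems. Then some $(a',k')\in\langle a,k\rangle$ satisfies
\[
\|a'-\ta\|_\infty\leq C\|\A-\tA\|,\qquad \|k'-\tk\|_1\leq C\|\A-\tA\|,
\]
where
\begin{equation}\label{constant}
C=\max\bigl\{\omega_{n-1}R^{n-1}N(1+4R\rho M),\ M/c_R\bigr\}.
\end{equation}
In particular, $\Delta(\langle a,k\rangle,\langle\ta,\tk\rangle)\leq C\|\A-\tA\|$
with respect to $L^\infty\times L^1$.
\end{theorem}

This is the main theorem of \cite{MST10}, with a correction to the explicit value
of $C$. The value printed in the May 2009 arXiv version has $\pi R$ in place of
$\omega_{n-1}R^{n-1}$, and an example in Section~\ref{sec:remarks} shows that it is
too small.

In the plane, for small $k$, the operator $\A$ is the sum of two terms. One is
multiplication by the total attenuation $A$ along each line. The other is an
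integral operator, with a kernel $\beta$ relative to $d\xi$. If $\theta'$ and
$\theta$ are the incoming and outgoing directions, the data is measured by
\[
\|\A-\tA\|_*=\max\bigl\{\|A-\tilde A\|_\infty,\
\|\,|\theta\times\theta'|(\beta-\tilde\beta)\|_\infty\bigr\}.
\]
We also obtain the second theorem of \cite{MST10}, with an explicit smallness
condition.

\begin{theorem}\label{main2d}
Let $n=2$, $\Sigma>0$ and $0<\rho\leq e^{-4R\Sigma}/(8R)$. If
$\|a\|_\infty,\|\ta\|_\infty\leq\Sigma$ and $\|k\|_\infty,\|\tk\|_\infty\leq\rho$,
then
\[
\Delta(\langle a,k\rangle,\langle\ta,\tk\rangle)\leq C\|\A-\tA\|_*
\]
with respect to $L^\infty\times L^\infty$, where $C$ depends only on $\Sigma$,
$\rho$, $R$ and $c_R$.
\end{theorem}

The proofs in \cite{BJ08,MST10,MST11} concentrate the source by an approximate
identity, apply separate families of detectors with shrinking supports, and follow
each part of the kernel through the resulting limits. We use none of these limits.
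The response to one incoming line is a measure, and $\|\A-\tA\|$ bounds the total
variation of the difference of two responses. This difference can therefore be
tested against any bounded Borel function. We choose one which lives on the lines
meeting the incoming line. For $n\geq3$ it vanishes almost everywhere, so the
multiple scattering contributes exactly zero, and the estimates for the other two
parts come out together. In the plane, one affine change of variables replaces the
logarithmic kernel bounds and the resolvent identities of \cite{MST10}.

Several ingredients are due to others. The decomposition in
Proposition~\ref{kernel} is that of \cite{CS99}. The representation of an operator
on $L^1$ by a bounded family of measures is classical \cite[Section VI.8]{DS58}.
Detectors which follow the sign of the error are used in \cite{BJ08,MST10}, and the
gauge in Lemma~\ref{gauge_lemma} is the one from \cite{MST10}. Absorbing the higher
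collisions for small $k$ in the plane is the strategy of \cite{SU03}. Everything we
need from these works is proved below.

\section{The forward problem on the space of lines}\label{sec:forward}

Let $\Gamma$ be the set of oriented lines which meet $\Omega$. We write them as
$\ell=\{p+t\theta:t\in\Rm\}$ with $p\perp\theta$. By convexity each of them enters
and leaves $\Omega$ once, so both $\Gamma_-$ and $\Gamma_+$ are identified with
$\Gamma$. Since $|\theta\cdot\nu|$ is the Jacobian of the projection of
$\partial\Omega$ onto $\theta^\perp$, we have
\[
d\xi=dp\,d\theta,\qquad \xi(\Gamma)\leq\omega_{n-1}R^{n-1}.
\]
Measuring on $\partial B_R$ only adds the lines which miss $\Omega$. On these every
albedo operator is the identity, so $\|\A-\tA\|$ and $\|\A-\tA\|_*$ are the same
for either boundary.

For a function $g$ of lines, $g(x,\theta)$ means its value on the line through $x$
with direction $\theta$. For $q\in L^1(X)$, extended by zero, let
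\[
Pq(\ell)=\int_\ell q(x,\theta)\,dt,\qquad
Lq(x,\theta)=\int_0^{2R}q(x-s\theta,\theta)\,ds,
\]
where in $\int_\ell$ the point $x=p+t\theta$ runs over $\ell\cap\Omega$. By Fubini's
theorem,
\begin{equation}\label{fubini}
\int_Xq\,dx\,d\theta=\int_\Gamma Pq\,d\xi .
\end{equation}
Hence $\|P\|\leq1$ and $\|L\|\leq2R$ between the respective $L^1$ spaces.

We take Borel representatives of the coefficients for which the assumed bounds hold
everywhere, and define
\[
e_\pm(x,\theta)=\exp\Bigl(-\int_0^\infty a(x\pm s\theta,\theta)\,ds\Bigr),
\qquad A=e_-e_+ .
\]
These functions take values in $[1/M,M]$, and $A$ depends only on the line. We also
set
\[
H(x,\theta',\theta)=e_-(x,\theta')\,k(x,\theta',\theta)\,e_+(x,\theta),\qquad
h(x,\theta',\theta)=\frac{H(x,\theta',\theta)}{A(x,\theta)} .
\]
Thus $h=k\,e_-(x,\theta')/e_-(x,\theta)$, and $|h|\leq M^2|k|$. The substitution
$u=e_-v$ turns \eqref{transport} into
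\[
\theta\cdot\nabla v=Kv,\qquad
Kv(x,\theta):=\int_{S^{n-1}}h(x,\theta',\theta)v(x,\theta')\,d\theta',
\]
where $\|K\|\leq M^2\rho$ on $L^1(X)$.

The map $q\mapsto e_-Lq$ is a bijection from $L^1(X)$ onto $D(T)$, and
$T(e_-Lq)=-e_-(I-KL)q$. So the forward problem is well posed exactly when $I-KL$ is
invertible on $L^1(X)$. Given incoming data $f\in L^1(\Gamma)$, put
$q=\theta\cdot\nabla v$. Then $v=f+Lq$, the equation reads $(I-KL)q=Kf$, and the
outgoing value of $u$ is $A(f+Pq)$. Therefore
\begin{equation}\label{albedo}
\A f=Af+AP(I-KL)^{-1}Kf .
\end{equation}

\section{The preliminary estimate}\label{sec:estimate}

In this section $\theta'$ is the direction of the incoming line $\ell$. We first
describe the response of the medium to $\ell$.

\begin{proposition}\label{kernel}
Let $(a,k)\in U_{\Sigma,\rho}$ have a well posed forward problem. There are
functions $r_\ell\in L^1(\Gamma)$, $\ell\in\Gamma$, such that the finite signed
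measures $\alpha_\ell$ on $\Gamma$ defined by
\begin{equation}\label{alpha}
\int g\,d\alpha_\ell=A(\ell)g(\ell)
+\int_\ell\int_{S^{n-1}}H(x,\theta',\theta)g(x,\theta)\,d\theta\,dt
+\int_\Gamma g\,r_\ell\,d\xi
\end{equation}
have the following property. For each bounded Borel function $g$ on $\Gamma$,
$\A^*g(\ell)=\int g\,d\alpha_\ell$ for almost every $\ell$.
\end{proposition}

\begin{proof}
The operator $\B=AP(I-KL)^{-1}$ is bounded from $L^1(X)$ to $L^1(\Gamma)$. Since
$(I-KL)^{-1}=I+(I-KL)^{-1}KL$, formula \eqref{albedo} becomes
\[
\A f=Af+APKf+\B KLKf .
\]
Integrate this against $g$. By \eqref{fubini} and $Ah=H$, the first two terms give
the first two terms of \eqref{alpha}, integrated against $f(\ell)\,d\xi$. Let $G$
be a bounded Borel representative of $\B^*g\in L^\infty(X)$. By Fubini's theorem
the third term gives $\int_\Gamma f(\ell)\Lambda_\ell(G)\,d\xi$, where, with
$y=x+s\theta''$,
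\[
\Lambda_\ell(G)=\int_\ell\int_{S^{n-1}}\int_0^{2R}\!\int_{S^{n-1}}
h(x,\theta',\theta'')\,h(y,\theta'',\theta)\,G(y,\theta)\,d\theta\,ds\,d\theta''\,dt .
\]
For every $\ell$, this expression defines a signed measure $\Lambda_\ell$ on $X$ of
total variation at most $(2RM^2\rho)^2$. For each $x$, the variables $(s,\theta'')$
are polar coordinates for $y$, so $\Lambda_\ell$ vanishes on Lebesgue null sets.
Thus it has a density $q_\ell\in L^1(X)$, and
\[
\Lambda_\ell(G)=\int_Xq_\ell\,\B^*g\,dx\,d\theta=\int_\Gamma g\,\B q_\ell\,d\xi .
\]
We take $r_\ell=\B q_\ell$.
\end{proof}

\begin{theorem}\label{key}
Under the hypotheses of Theorem~\ref{main}, almost every $\ell\in\Gamma$ satisfies
\begin{equation}\label{key_estimate}
|A-\tilde A|(\ell)+\int_\ell\int_{S^{n-1}}|H-\tH|(x,\theta',\theta)\,d\theta\,dt
\leq\|\A-\tA\| .
\end{equation}
\end{theorem}

\begin{proof}
Let $\mathcal D$ be a countable dense subset of the unit ball of $C_0(\Gamma)$. An
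operator and its adjoint have the same norm. Hence, by Proposition~\ref{kernel},
for all $\ell$ outside one null set and all $g\in\mathcal D$,
\begin{equation}\label{variation}
\Bigl|\int g\,d(\alpha_\ell-\tilde\alpha_\ell)\Bigr|\leq\|\A-\tA\| .
\end{equation}
Fix such an $\ell$. The supremum of the left hand side over $\mathcal D$ is the
total variation of $\alpha_\ell-\tilde\alpha_\ell$. So \eqref{variation} holds for
every Borel function with $|g|\leq1$.

A line $m$ with direction $\theta\neq\pm\theta'$ meets $\ell$ in at most one point.
We may therefore define a Borel function by
\[
g(m)=\begin{cases}
\sgn(A-\tilde A)(\ell)&\text{if }m=\ell,\\
\sgn(H-\tH)(x,\theta',\theta)&\text{if }\theta\neq\pm\theta'
 \text{ and }m\text{ meets }\ell\text{ at }x\in\Omega,\\
0&\text{otherwise.}
\end{cases}
\]
For fixed $\theta$, the lines meeting $\ell$ have their base points $p$ in the
projection of $\ell$ onto $\theta^\perp$. This is a null set because
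$\dim\theta^\perp\geq2$. Hence $g=0$ almost everywhere, and $r_\ell$ and
$\tilde r_\ell$ contribute nothing to \eqref{variation}. By \eqref{alpha}, what
remains of \eqref{variation} is \eqref{key_estimate}.
\end{proof}

\section{Stability up to a gauge transformation}\label{sec:gauge}

The next lemma is pointwise, and it serves in every dimension $n\geq2$.

\begin{lemma}\label{gauge_lemma}
Suppose that $\|a\|_\infty,\|\ta\|_\infty\leq\Sigma$ and
$\|A-\tilde A\|_\infty\leq\eps$. Then some $(a',k')\in\langle a,k\rangle$ satisfies,
almost everywhere,
\begin{equation}\label{pointwise}
|a'-\ta|\leq M\eps/c_R,\qquad
|k'-\tk|\leq N\bigl(|H-\tH|+2M\eps|\tk|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
On $B_R\times S^{n-1}$ let
\[
\psi=\ln(A/\tilde A),\qquad\lambda=\tau_-/\tau\in[0,1],\qquad
\phi=(\te_-/e_-)\,e^{\lambda\psi}.
\]
Since $A,\tilde A\geq1/M$, we have $|\psi|\leq M\eps$. The function $\psi$ is
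constant along lines. It vanishes on those which miss $\Omega$, and $\tau\geq c_R$
on the others. Consequently
\[
\theta\cdot\nabla\ln\phi=a-\ta+\psi/\tau,\qquad|\psi/\tau|\leq M\eps/c_R .
\]
Where a line enters $B_R$ we have $\lambda=0$ and $e_-=\te_-=1$. Where it leaves,
$\lambda=1$, $e_-=A$ and $\te_-=\tilde A$. So $\phi=1$ at both ends, and $\phi$ is a
gauge. The pair \eqref{gauge} has $a'=\ta-\psi/\tau$, which proves the first
estimate.

For the second, put
\begin{align*}
e_-'&:=\phi\,e_-=\te_-e^{\lambda\psi}
 =\te_-^{\,1-\lambda}\,\te_+^{\,-\lambda}A^{\lambda},\\
e_+'&:=e_+/\phi=\te_+e^{(1-\lambda)\psi}
 =\te_+^{\,\lambda}\,\te_-^{\,\lambda-1}A^{1-\lambda},
\end{align*}
and $F'=e_-'(x,\theta')e_+'(x,\theta)$, $\tF=\te_-(x,\theta')\te_+(x,\theta)$. Then
$k'F'=H$ and $\tk\tF=\tH$. With $z=\tF/F'$ this gives
\[
k'-\tk=(H-\tH)/F'+(z-1)\tk,\qquad|\ln z|\leq2\|\psi\|_\infty\leq2M\eps .
\]
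Both $1/F'$ and $z$ are at most $N$. Indeed, $e'_\pm\geq M^{-2}$ and
$|\psi|\leq2\ln M$ in general, while $\ta\geq0$ gives $\te_\pm\leq1$, hence
$e'_\pm\geq M^{-1}$ and $\tF\leq1$. The estimate now follows from
$|z-1|\leq\max\{1,z\}|\ln z|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{key}, the lemma applies with $\eps=\|\A-\tA\|$ and gives the bound
for $a'-\ta$. Integrate the second inequality in \eqref{pointwise}, using
\eqref{fubini} and \eqref{key_estimate}:
\begin{align*}
\|k'-\tk\|_1
&\leq N\int_\Gamma\int_\ell\int_{S^{n-1}}
 \bigl(|H-\tH|+2M\eps|\tk|\bigr)\,d\theta\,dt\,d\xi\\
&\leq\omega_{n-1}R^{n-1}N(1+4R\rho M)\,\eps .\qedhere
\end{align*}
\end{proof}

\section{Stability of the classes in the plane}\label{sec:2d}

Here we prove Theorem~\ref{main2d}. Let
\[
\eps=\|\A-\tA\|_*,\qquad\eta=M^2\rho,\qquad\delta=\|h-\tilde h\|_\infty .
\]
After setting $h$ and $\tilde h$ to zero on a null set, we have
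$|h|,|\tilde h|\leq\eta$ and $|h-\tilde h|\leq\delta$ everywhere. By hypothesis
$\|KL\|\leq2R\eta\leq1/4$, so both problems are well posed and \eqref{albedo}
expands as
\[
\A f=Af+\sum_{j\geq1}AP(KL)^{j-1}Kf .
\]
The integral of the $j$th term against a bounded function $g$ is
\[
\int f(x_1,\theta_0)\,(gA)(x_j,\theta_j)
\prod_{i=1}^jh(x_i,\theta_{i-1},\theta_i)\,dx_1\,d\theta_0\,d\theta_j\,d\sigma_j .
\]
Here $x_{i+1}=x_i+s_i\theta_i$ with $0<s_i<2R$, and the measure
$d\sigma_j=\prod_{i=1}^{j-1}ds_i\,d\theta_i$ has mass $(2R)^{j-1}$. The integrals
and their sum converge absolutely, since the same operator bounds hold with $|h|$
in place of $h$.

Fix all the variables except $x_1$, with $\theta':=\theta_0$ and $\theta:=\theta_j$
not parallel. Let $\ell'$ be the line through $x_1$ with direction $\theta'$, and
$\ell$ the line through $x_j$ with direction $\theta$. The map from $x_1$ to their
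base points $(p',p)$ is an affine bijection, with
$dp'\,dp=|\theta\times\theta'|\,dx_1$. Changing variables, we find
\begin{equation}\label{beta}
|\theta\times\theta'|\,\beta(\ell,\ell')=A(\ell)\sum_{j\geq1}b_j(\ell,\ell'),\qquad
b_j=\int\prod_{i=1}^jh(x_i,\theta_{i-1},\theta_i)\,d\sigma_j ,
\end{equation}
where $x_1$ is now the unique point of $\ell'$ for which $x_j\in\ell$.

The first term is $b_1=h(\ell\cap\ell',\theta',\theta)$, so
$\|b_1-\tilde b_1\|_\infty=\delta$. Exchanging one factor at a time in the product,
we get
\[
|b_j-\tilde b_j|\leq j4^{1-j}\delta,\qquad|\tilde b_j|\leq4^{1-j}\eta .
\]
Since $\sum_{j\geq2}j4^{1-j}=7/9$, the sums $b=\sum b_j$ and
$\tilde b=\sum\tilde b_j$ satisfy $\|b-\tilde b\|_\infty\geq2\delta/9$ and
$\|\tilde b\|_\infty\leq4\eta/3$. On the other hand, \eqref{beta} gives
\[
A(b-\tilde b)=|\theta\times\theta'|(\beta-\tilde\beta)-(A-\tilde A)\tilde b .
\]
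Therefore $2\delta/9\leq M(1+4\eta/3)\eps$. As $H=Ah$, it follows that
\[
\|H-\tH\|_\infty\leq M\delta+\eta\eps\leq\bigl(M^2(9/2+6\eta)+\eta\bigr)\eps .
\]
Together with $\|A-\tilde A\|_\infty\leq\eps$ and Lemma~\ref{gauge_lemma}, this
proves Theorem~\ref{main2d}.\qed

\section{Concluding remarks}\label{sec:remarks}

The factor $R^{n-1}$ in \eqref{constant} is necessary. Take $\Omega=B_{R/2}$,
$a=\ta=0$, $\tk=0$, and $k=\Sigma=\rho=1/(4R)$ in $\Omega$. Then $\|KL\|\leq1/2$,
and \eqref{albedo} gives $\|\A-\tA\|\leq1$. Every pair in $\langle\ta,\tk\rangle$
has zero scattering kernel. For every pair in $\langle a,k\rangle$, the
Cauchy--Schwarz inequality gives
\[
\|k'\|_1=\rho\int_\Omega\Bigl(\int_{S^{n-1}}\phi\,d\theta\Bigr)
\Bigl(\int_{S^{n-1}}\frac{d\theta'}{\phi}\Bigr)dx
\geq\rho|\Omega|=2^{-n-2}\omega_nR^{n-1}.
\]
The constant stated in the May 2009 version of \cite{MST10} is
\[
\max\{\pi Re^{2R\Sigma}(1+2\rho e^{4R\Sigma}),\ e^{4R\Sigma}/c_R\}.
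\]
In this example $c_R=\sqrt3R$, so that constant is $O(R)$ as $R\to\infty$ and
cannot be valid for $n\geq3$. The proof given there assumes nonnegative attenuation
and ends with a slightly different value. That value becomes \eqref{constant}, with
$N=M^2$, once $\pi R$ is replaced by $\omega_{n-1}R^{n-1}$ and $\rho$ by $2R\rho$.

The larger ball enters our argument only through the gauge, and there it cannot be
avoided. Let $\Omega$ be a ball, let $a=k=\tk=0$, and let $\ta$ be the indicator
function of a thin layer along $\partial\Omega$. Then $\|\A-\tA\|$ tends to zero
with the width of the layer. But gauges equal to one on $\partial\Omega$ preserve
the integrals of the attenuation over chords. The chords inside the layer then
force $\|a'-\ta'\|_\infty\geq1$ for all such gauges.

\begin{thebibliography}{99}

\bibitem{B09}
{\sc G.~Bal}, {\em Inverse transport theory and applications},
Inverse Problems {\bf 25} (2009), 053001.

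\bibitem{BJ08}
{\sc G.~Bal and A.~Jollivet}, {\em Stability estimates in stationary inverse
transport}, Inverse Probl. Imaging {\bf 2} (2008), 427--454.

\bibitem{BJ18}
{\sc G.~Bal and A.~Jollivet}, {\em Generalized stability estimates in inverse
transport theory}, Inverse Probl. Imaging {\bf 12} (2018), 59--90.

\bibitem{Bo98}
{\sc A.~Bondarenko}, {\em The structure of the fundamental solution of the
time-independent transport equation}, J. Math. Anal. Appl. {\bf 221} (1998),
430--451.

\bibitem{CS99}
{\sc M.~Choulli and P.~Stefanov}, {\em An inverse boundary value problem for the
stationary transport equation}, Osaka J. Math. {\bf 36} (1999), 87--104.

\bibitem{DS58}
{\sc N.~Dunford and J.~T. Schwartz}, {\em Linear Operators, Part I},
Interscience, New York, 1958.

\bibitem{MST10}
{\sc S.~McDowall, P.~Stefanov and A.~Tamasan}, {\em Stability of the gauge
equivalent classes in inverse stationary transport}, Inverse Problems {\bf 26}
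(2010), 025006; arXiv:0905.0626.

\bibitem{MST11}
{\sc S.~McDowall, P.~Stefanov and A.~Tamasan}, {\em Stability of the gauge
equivalent classes in inverse stationary transport in refractive media},
Contemp. Math. {\bf 559} (2011), 85--100.

\bibitem{ST09}
{\sc P.~Stefanov and A.~Tamasan}, {\em Uniqueness and non-uniqueness in inverse
radiative transfer}, Proc. Amer. Math. Soc. {\bf 137} (2009), 2335--2344.

\bibitem{SU03}
{\sc P.~Stefanov and G.~Uhlmann}, {\em Optical tomography in two dimensions},
Methods Appl. Anal. {\bf 10} (2003), 1--9.

\bibitem{W99}
{\sc J.-N. Wang}, {\em Stability estimates of an inverse problem for the stationary
transport equation}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 70} (1999),
473--495.

\end{thebibliography}

\end{document}
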